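\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sd}{\mathbin{\triangle}}
\allowdisplaybreaks

\begin{document}

\title{Cubic Absorption Time in Moran Processes on Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long the Birth-death Moran process can run on a connected undirected graph. For every fixed fitness $r\neq1$ and every initial state, the expected absorption time on a graph with $n$ vertices and maximum degree at most $\Delta$ is $O(n^2\Delta)$. Trees attain this order for all $2\le\Delta<n$. In particular, the worst case over all graphs is $\Theta(n^3)$, which closes the gap left by \citet{Diaz2014} and \citet{GLR2020}. The upper bound requires only a property that we call ``bounded advantage.'' It also covers history-dependent fitness, several competing types, and the time to fixation of an advantageous mutant conditional on fixation.
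\end{abstract}

\section{Introduction}

The spread of a mutation through a structured population is commonly modelled by the Moran process on a graph (\citet{Moran1958}, \citet{LHN2005}). Each of the $n$ vertices carries a mutant, with fitness $r$, or a resident, with fitness $1$. In every period, one individual is drawn with probability proportional to its fitness, and its offspring replaces a uniformly chosen neighbor. The same dynamics describe the adoption of a better technology in a social network. On a connected graph, one of the two types eventually disappears.

The number of periods until this happens is the \emph{absorption time}. It measures both the speed of selection and the cost of simulating the process. For fixed $r>1$, \citet{Diaz2014} bound its expectation on undirected graphs by $O(n^4)$, and note that they know of no graphs on which it grows faster than $n^3$. \citet{GLR2020} show that order $n^3$ occurs, and improve the upper bound to
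\[
n^3e^{O((\log\log n)^3)}.
\]
To our knowledge, this has remained the best bound. It leaves open whether the worst case is cubic, even up to a power of $\log n$.

Our main result, Theorem~\ref{T main}, shows that it is. More precisely, the expected absorption time is $O(n^2\Delta)$, where $\Delta$ is the maximum degree, and Proposition~\ref{P lower} shows that this order is optimal for every $2\le\Delta<n$. A bound on the absorption time may say little about the trajectories on which the mutant succeeds, since these can be rare. Corollary~\ref{C fix} shows that the same bound holds conditionally on success.

The proof builds on an idea that \citet{OyarzunRuf2014} develop for learning models. If a sequence $P$ moves in steps of size at most $\theta$, and its drift is a fixed fraction of its expected movement, then $e^{-\gamma P/\theta}$ is a supermartingale for a constant $\gamma>0$. Progress that is large relative to the step-size is therefore hardly ever undone. In their models, the step-size shrinks over time. Here we look for small steps in space. We find disjoint regions of the graph, each with its own measure of progress and its own step-size, such that every relevant setback of the mutant undoes many steps in one of these regions. Setbacks are then rare, and the slow states that the process visits can be counted.

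The argument does not use the Markov property. It applies whenever a mutant is more likely to reproduce than each of its resident neighbors, by a fixed factor, and all reproduction probabilities are of the same order. Section~\ref{S applications} records some consequences.

\bigskip

\textbf{Related literature.} The exponential transform in \citet{OyarzunRuf2014} goes back to \citet{Norman1968} and \citet{LT1976}. For the Moran process, \citet{Diaz2014} introduce the sum of the mutants' reciprocal degrees as a potential, and \citet{Giakkoupis2016} derives an exponential bound on the extinction probability from it. \citet{CIN2017} bound the number of periods in which the state changes. \citet{Diaz2016} prove the bound $O(n^2\Delta)$ for $\Delta$--regular graphs, where the number of mutants is a time-changed random walk. They also show that absorption can take exponential time on directed graphs. \citet{Tkadlec2019} study the trade-off between the probability of fixation and the time it takes.

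Our analysis owes most to \citet{GLR2020}. We take from them the notion of a barrier (a state with small drift), the use of exponentials of reweighted potentials, and the plan of showing that the process passes through barriers in increasing order. They prove this monotonicity with high probability, for barriers whose drift lies below the natural threshold by a growing factor. That factor is lost in their bound. We work at the threshold itself, where small groups of vertices may switch back and forth. We identify these groups, bound the \emph{expected number} of all other setbacks, and count barriers in a way that tolerates both. We also replace their layered construction of weights by a short variational argument. All results that we use are proved below.

\section{Absorption for processes with bounded advantage}\label{S absorption}

\subsection{Framework}\label{SS framework}

This subsection describes the processes that we study and the potential used to track them.

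\bigskip

\textbf{(a) Population.} Let $G=(V,E)$ be a connected, undirected, simple graph with $n\ge2$ vertices. We write $d_v$ for the degree of $v$ and $\Delta:=\max_v d_v$. A \emph{state} is a set $S\subseteq V$, the set of mutants.

\bigskip

\textbf{(b) Updating rule.} Let $\{S_t\}_{t\in\N_0}$ be a sequence of states adapted to a filtration $\{\CF_t\}_{t\in\N_0}$, and write $\Prob_t$ and $\E_t$ for conditioning on $\CF_t$. Given $\CF_t$, a vertex $u$ is drawn from an $\CF_t$--measurable distribution $p_t$ on $V$, and a uniformly chosen neighbor of $u$ takes the type of $u$. The result is $S_{t+1}$. If the neighbor changes its type, we say that it \emph{flips}.

\begin{definition}\label{D ba}
Fix $r>1$ and $B\ge1$. A distribution $p$ on $V$ is \emph{admissible} in the state $S$ if $1/(Bn)\le p(u)\le B/n$ for all $u\in V$ and
\[
p(u)\ge r\,p(v)\qquad\text{for all }uv\in E\text{ with }u\in S,\ v\notin S.
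\]
The process has \emph{bounded advantage} with parameters $(r,B)$ if $p_t$ is admissible in $S_t$ for all $t\in\N_0$.
\end{definition}

The Moran process with fitness $r>1$ has bounded advantage with parameters $(r,r)$. Throughout, $c$ and $C$ denote positive constants that depend only on $r$ and $B$ and may change from line to line.

\bigskip

\textbf{(c) Absorption.} The absorption time is $\tau:=\min\{t:S_t\in\{\emptyset,V\}\}$, and \emph{fixation} is the event $\{S_\tau=V\}$. Set $w_{uv}:=1/(d_ud_v)$ if $uv\in E$ and $w_{uv}:=0$ otherwise. For $A,A'\subseteq V$, define
\[
\phi(A):=\sum_{v\in A}\frac1{d_v},\qquad w(A,A'):=\sum_{u\in A,\,v\in A'}w_{uv},\qquad\partial(A):=w(A,V\setminus A).
\]

The following estimates are essentially those of \citet{Diaz2014} and \citet{CIN2017}.

\begin{lemma}\label{L basic}
Under bounded advantage, $\E[\sum_{t\ge0}\partial(S_t)]\le Cn^2$. Consequently, $\E[\tau]\le Cn^2\Delta^2$, and the expected total number of flips is at most $Cn\Delta$.
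\end{lemma}

\begin{proof}
We have
\begin{equation}\label{E drift}
\E_t[\phi(S_{t+1})]-\phi(S_t)=\sum_{u\in S_t,\,v\notin S_t}\big(p_t(u)-p_t(v)\big)w_{uv}\ge\frac{1-1/r}{Bn}\,\partial(S_t).
\end{equation}
Summing over $t$ gives the first claim, since $0\le\phi\le n$. The second follows because $\partial(S_t)\ge\Delta^{-2}$ for $t<\tau$. For the third, the conditional probability of a flip is
\[
\sum_{u\in S_t,\,v\notin S_t}\big(p_t(u)d_v+p_t(v)d_u\big)w_{uv}\le\frac{2B\Delta}{n}\,\partial(S_t).\qedhere
\]
\end{proof}

\subsection{Example of slow absorption}\label{SS example}

\citet{GLR2020} obtain their cubic lower bound from two stars with adjacent centers. A row of stars gives a lower bound for every maximum degree.

\begin{proposition}\label{P lower}
Let $r>1$ and let $2\le\Delta<n$ be integers. There is a tree with $n$ vertices and maximum degree at most $\Delta$ on which the Moran process, started from one uniformly placed mutant, satisfies $\E[\tau\1_{\{S_\tau=V\}}]\ge cn^2\Delta$.
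\end{proposition}

\begin{proof}
By \eqref{E extinction} in the appendix, a mutant at a vertex of degree at most $2$ fixates with probability at least some $f_0=f_0(r)>0$. Set $d:=\lfloor\Delta/4\rfloor$.

Suppose first that $d^2\ge8r$, and set $k:=\lfloor n/(d+1)\rfloor\ge3$. Take a path $v_1,\dots,v_k$, attach $d$ leaves to each $v_i$, and attach the at most $d$ remaining vertices as leaves to $v_1$. With probability at least $1/8$, the initial mutant is a leaf of some $v_j$ with $j\le k/2$. Fix such a leaf. Let $J_t$ be the largest $i$ such that some leaf of $v_i$ has been a mutant by time $t$, and set
\[
Y_t:=J_t+\frac{2r}{d}\sum_{i>J_t,\ v_i\in S_t}(i-J_t).
\]
Each transition probability is a rate divided by the total fitness, which is at least $n$. Consider a mutant $v_i$ with $a:=i-J_t>0$. It reproduces onto one of its leaves at rate at most $r$, which raises $Y$ by at most $a$. It reproduces along the path at rate at most $2r/d$, which raises $Y$ by at most $4ra/d$. Its leaves are residents and replace it at rate at least $d$, which lowers $Y$ by $2ra/d$. These contributions sum to at most $a(r+8r^2/d^2-2r)\le0$. The only other way for $Y$ to increase is that $v_{J_t}$ reproduces onto $v_{J_t+1}$. This has rate at most $r/d$ and raises $Y$ by at most $2r/d$. Hence
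\[
\E[J_t-j]\le\E[Y_t-Y_0]\le\frac{2r^2t}{d^2n}.
\]
Fixation by time $t$ requires $J_t=k$, so it has probability at most $4r^2t/(d^2nk)$. Thus, with probability at least $f_0/2$, fixation occurs after time $f_0d^2nk/(8r^2)\ge cn^2\Delta$.

If $d^2<8r$, then $\Delta\le C$, and we take a path with $n$ vertices. The rightmost position ever held by a mutant advances with probability at most $r/n$ in each period. For an initial mutant in the left half, fixation by time $t$ therefore has probability at most $2rt/n^2$, and we conclude in the same way.
\end{proof}

\subsection{Absorption results}\label{SS results}

No graph is slower than these trees by more than a constant factor:

\begin{theorem}\label{T main}
For all $r>1$ and $B\ge1$, there is a constant $C$ with the following property. On every connected simple graph with $n$ vertices and maximum degree $\Delta$, every process with bounded advantage with parameters $(r,B)$ satisfies
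\[
\E[\tau]\le Cn^2\Delta\le Cn^3,
\]
whatever its initial state.
\end{theorem}

The proof is in Appendix~\ref{A proofs}; we describe it here informally. By Lemma~\ref{L basic}, states with $\partial(S)>c/\Delta$ account for $O(n^2\Delta)$ periods. The other states are the barriers. Group the vertices into classes that no barrier separates. If the process is at a barrier $S$ and later at a barrier $S'$, then the lost set $S\setminus S'$ is a union of classes and has a small boundary.

We construct disjoint sets, called \emph{cores}, such that a loss of $p$ classes forces the mutant to lose almost all of at least $p/2$ cores. (Classes made up of certain very small sets are exempt.) On each core, a weighted count of the mutants drifts upward throughout an interval that is many steps long. The exponential supermartingale shows that it rarely crosses this interval downward. Once losses are rare, a deterministic count shows that the process passes through $O(nx^{2/3}/\Delta)$ essentially different barriers with $\partial(S)$ of order $x/\Delta^2$. Each costs about $n\Delta^2/x$ periods. The product $n^2\Delta x^{-1/3}$ is summable over dyadic $x\ge1$, with enough room to pay for the exempt sets.

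Dividing the bound in Theorem~\ref{T main} by the fixation probability would give a poor estimate of the conditional fixation time when fixation is unlikely. In fact, nothing is lost:

\begin{corollary}\label{C fix}
Under bounded advantage, for every initial state $S_0\ne\emptyset$,
\[
\E[\tau]\le Cn^2\Delta\,\Prob(S_\tau=V),\qquad\text{and hence}\qquad\E[\tau\mid S_\tau=V]\le Cn^2\Delta.
\]
\end{corollary}

\begin{proof}
Let $\nu\le\tau$ be the first time at which $S_t=\emptyset$ or $\phi(S_t)\ge1/2$, and set $\pi:=\Prob(S_\nu\ne\emptyset)$. For $t<\nu$, Lemma~\ref{L closed} gives $\partial(S_t)>1/(2\Delta)$. If $\nu>0$, then $\phi(S_\nu)\le3/2$. Thus \eqref{E drift} yields $\E[\nu]\le Cn\Delta\pi$. Conditionally on $\{S_\nu\neq\emptyset\}$, the process after time $\nu$ has bounded advantage, so $\E[\tau-\nu]\le Cn^2\Delta\pi$ by Theorem~\ref{T main}. Finally, \eqref{E extinction} at time $\nu$ gives $\Prob(S_\tau=V)\ge c\pi$.
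\end{proof}

\subsection{Extended framework}\label{SS extended}

Populations often contain more than two types. Let the types be $1,\dots,k$ and keep the updating rule of Section~\ref{SS framework}. Suppose that $1/(Bn)\le p_t(u)\le B/n$ for all $u$, and that $p_t(u)\ge rp_t(v)$ whenever $u$ and $v$ are adjacent and $u$ has the higher type.

\begin{remark}\label{R types}
The expected time until only one type remains is at most $C(k-1)n^2\Delta$. Indeed, the set of vertices of the highest type present has bounded advantage. By Theorem~\ref{T main}, this type fixates or disappears within $Cn^2\Delta$ periods in expectation. If it disappears, we repeat the argument with the highest remaining type.
\end{remark}

\section{Application to evolutionary models}\label{S applications}

Consider first the Moran process with a fixed fitness $r\ne1$. If $r<1$, the set of residents has bounded advantage with parameters $(1/r,1/r)$, and exchanging the types does not change $\tau$. Theorem~\ref{T main} and Proposition~\ref{P lower} therefore give
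\[
\max_{G,\,S_0}\E[\tau]=\Theta(n^2\Delta)\qquad\text{uniformly in }2\le\Delta<n,
\]
where $G$ ranges over the connected graphs with $n$ vertices and maximum degree at most $\Delta$. For $r>1$, the same holds if $S_0$ is a single uniformly placed mutant. By Corollary~\ref{C fix}, the worst-case conditional fixation time is then also $\Theta(n^2\Delta)$. Since the upper bound is uniform in the initial state, Markov's inequality also gives $\Prob(\tau>j\lceil2Cn^2\Delta\rceil)\le2^{-j}$ for all $j\in\N$.

Next, consider the Moran process with finitely many types of fixed, distinct, positive fitnesses, as in \citet{GRS2024}. Remark~\ref{R types} applies, with $r$ the smallest ratio of consecutive fitnesses and $B$ the ratio of the largest fitness to the smallest. The population thus becomes homogeneous within $O(n^2\Delta)$ periods in expectation.

Finally, fitness may depend on location, time, and the history of the population. The results apply if residents' fitnesses stay in $[a_0,a_1]$ and mutants' fitnesses stay in $[a_2,a_3]$, where $0<a_0\le a_1<a_2\le a_3$. One takes $r=a_2/a_1$ and $B=a_3/a_0$. An example is an evolutionary game with positive payoffs in which fitness is the average payoff against one's neighbors and every payoff of the mutant strategy exceeds every payoff of the resident strategy.

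\section{Discussion}

The constant in Theorem~\ref{T main} is large, and our estimate of it deteriorates rapidly as $r\downarrow1$. We do not determine its optimal value, or the worst case when $r$ tends to $1$ with $n$.

The proof uses that the graph is undirected and unweighted. Neither assumption can simply be dropped: directed graphs can take exponential time (\citet{Diaz2016}), and a bridge of small weight can make absorption arbitrarily slow. Bounded advantage is also stronger than strict dominance in a game, because adjacent individuals face different opponents. Our results do not cover general games with a dominant strategy.

By \eqref{E band} below, barriers with $\partial(S)$ much larger than $\Delta^{-2}$ contribute little to the bound. This suggests that order $n^3$ requires a cut with boundedly many edges, all joining vertices of degree of order $n$. Proving this would require a better estimate of the time spent outside barriers.

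\appendix

\section{Proofs of the absorption results in Section~\ref{SS results}}\label{A proofs}

Fix a process with bounded advantage, and set $\rho:=r^{1/3}$ and $\gamma:=(\log\rho)/2$. For all $A,X\subseteq V$, the following inequalities can be checked edge by edge:
\begin{align}
\max\{\partial(A\cap X),\,\partial(A\setminus X),\,\partial(A\sd X)\}&\le\partial(A)+\partial(X),\label{E cut1}\\
\partial(A\cap X)+\partial(A\setminus X)&\le\partial(A)+2\partial(X),\label{E cut2}\\
\partial(A\setminus X)+\partial(X\setminus A)&\le\partial(A)+\partial(X).\label{E cut3}
\end{align}

\bigskip

\textbf{(a) The exponential inequality.} For weights $g:V\to[0,1]$, set $\psi(S):=\sum_{v\in S}g_v/d_v$. A \emph{step-size} for $g$ is a number $\theta>0$ with $g_v/d_v\le\theta$ for all $v$. In state $S$, under the distribution $p$, the positive and negative parts of the next increment of $\psi$ have expectations
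\[
U:=\sum_{u\in S,\,v\notin S}p(u)w_{uv}g_v\qquad\text{and}\qquad D:=\sum_{u\in S,\,v\notin S}p(v)w_{uv}g_u.
\]
We call $S$ \emph{favorable} for $g$ if $U\ge\rho D$ for every $p$ that is admissible in $S$. We write $\psi_t,U_t,D_t$ for the values at time $t$. The first lemma is the counterpart of Lemma~A.1 in \citet{OyarzunRuf2014}; \citet{GLR2020} use a similar inequality for the Moran process.

\begin{lemma}\label{L exp}
Let $F:\R\to\R$ have a positive derivative such that $\log F'$ is Lipschitz with constant $\gamma/\theta$. Then
\[
\E_t[F(\psi_{t+1})]-F(\psi_t)\ge e^{-\gamma}F'(\psi_t)\,(U_t-\rho D_t).
\]
In particular, $\E_t[e^{-\gamma\psi_{t+1}/\theta}]\le e^{-\gamma\psi_t/\theta}$ whenever $S_t$ is favorable for $g$.
\end{lemma}

\begin{proof}
The increment $\xi:=\psi_{t+1}-\psi_t$ satisfies $|\xi|\le\theta$. Hence
\[
F(\psi_{t+1})-F(\psi_t)\ge F'(\psi_t)\big(e^{-\gamma}\xi^+-e^{\gamma}\xi^-\big).
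\]
Take conditional expectations and use $e^{2\gamma}=\rho$. For the second claim, take $F(y)=-e^{-\gamma y/\theta}$.
\end{proof}

For $g\equiv1$ and $\theta=1$, we have $\psi=\phi$ and $U\ge rD$ in every state. So $e^{-\gamma\phi(S_t)}$ is a bounded supermartingale, and for every stopping time $\nu\le\tau$,
\begin{equation}\label{E extinction}
\Prob_\nu(S_\tau=V)\ge1-e^{-\gamma\phi(S_\nu)}.
\end{equation}
The same weights give a local version of Lemma~\ref{L basic}.

\begin{lemma}\label{L occupation}
For every stopping time $\nu$ and every $\ell\ge0$, on $\{\nu<\infty\}$,
\[
\E_\nu\Big[\sum_{t\ge\nu}\partial(S_t)\1_{\{\phi(S_t)\le\phi(S_\nu)+\ell\}}\Big]\le Cn(\ell+1).
\]
\end{lemma}

\begin{proof}
Define $F$ by $F(\phi(S_\nu))=0$ and $F'(y)=\min\{1,e^{-\gamma(y-\phi(S_\nu)-\ell)}\}$, so that $F\le\ell+1/\gamma$. For $g\equiv1$, we have $U_t-\rho D_t\ge(1-\rho/r)\partial(S_t)/(Bn)$. Now sum the inequality of Lemma~\ref{L exp} over $t\ge\nu$.
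\end{proof}

\begin{definition}
A set $R\subseteq V$ \emph{has depth} $k>0$ if there are weights $g$ that vanish outside $R$, a step-size $\theta$ for $g$, and a number $\alpha\ge0$ with $\alpha+k\theta\le\psi(R)$, such that every state $S$ with $\alpha<\psi(S)<\alpha+k\theta$ is favorable for $g$.
\end{definition}

This property is preserved if $R$ is enlarged or $k$ is reduced. A \emph{$k$--collapse} of $R$ is a time interval $(s,s']$ with $|R\setminus S_s|\le k$ and $|R\cap S_{s'}|\le k$.

\begin{lemma}\label{L collapse}
Let $R$ have depth $3k$, where $k\ge1$. Let $Z_R$ be the largest number of disjoint $k$--collapses of $R$, and let $I_R$ be the total number of flips of vertices in $R$. Then $\E[Z_R]\le e^{-\gamma(k-1)}\E[I_R]$.
\end{lemma}

\begin{proof}
Set $y_-:=\alpha+k\theta$ and $y_+:=\alpha+2k\theta$. Let $\nu_1<\nu_2<\dots$ be the times $t$ with $\psi_{t-1}\ge y_+>\psi_t$. There are at most $I_R$ of them, and $\psi_{\nu_i}\ge y_+-\theta$. Call $\nu_i$ a \emph{descent} if, from time $\nu_i$ on, $\psi$ enters $(-\infty,y_-]$ before $[y_+,\infty)$. By Lemma~\ref{L exp} and optional stopping, this has probability at most $e^{-\gamma(k-1)}$ given $\CF_{\nu_i}$.

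If $(s,s']$ is a $k$--collapse, then $\psi_s\ge\psi(R)-k\theta\ge y_+$ and $\psi_{s'}\le k\theta\le y_-$. So the last $\nu_i$ in $(s,s']$ is a descent, and $Z_R$ is at most the number of descents.
\end{proof}

\bigskip

\textbf{(b) Two ways to obtain depth.} Call $A\subseteq V$ \emph{closed} if $\partial(A)\le1/(2\Delta)$. The next lemma is due to \citet{GLR2020}.

\begin{lemma}\label{L closed}
Let $A\ne\emptyset$ be closed. Then every $v\in A$ has at least $d_v/2$ neighbors in $A$, so $d_v\le2|A|$. Moreover, $\phi(A)\ge1/2$, and $\partial(A)\ge1/(2|A|\Delta)$ if $A\ne V$.
\end{lemma}

\begin{proof}
Each neighbor of $v$ outside $A$ contributes at least $1/(d_v\Delta)$ to $\partial(A)$. This gives the first claim. The others follow from $d_v\le2|A|$ and the connectedness of $G$.
\end{proof}

\begin{lemma}\label{L indicator}
There is $\sigma=\sigma(r,B)\in(0,1)$ such that $S$ is favorable for $g=\1_R$ whenever $\partial(R)\le\sigma\,\partial(S\cap R)$.
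\end{lemma}

\begin{proof}
Let $A:=S\cap R$. Then $w(A,R\setminus A)\ge\partial(A)-\partial(R)\ge(1-\sigma)\partial(A)$. Separating the edges inside $R$ from those that leave $R$ gives
\[
U-\rho D\ge\frac{1-\rho/r}{Bn}\,w(A,R\setminus A)-\frac{\rho B}{n}\,\partial(R).
\]
This is nonnegative if $\sigma$ is so small that $(1-\rho/r)(1-\sigma)\ge\rho B^2\sigma$.
\end{proof}

With step-size $1$, the weights $\1_R$ give depth at most $\phi(R)$. When $\phi(R)$ is small, most vertices of $R$ have large degree, and we obtain a small step-size by giving weight only to such vertices. The following lemma plays the role of the layered potential in \citet{GLR2020}. Its proof uses a quadratic functional with a penalty on the support, in the style of \citet{AltCaffarelli1981}.

\begin{lemma}\label{L dense}
There is $C_0=C_0(r)$ with the following property. If $R$ is closed, $M\ge2$, $\phi(R)\le M$, and $\log|R|\ge C_0\log^2M$, then $R$ has depth $|R|^{1/2}$.
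\end{lemma}

\begin{proof}
Set $m:=|R|$, $\lambda:=1/\rho$, $\varepsilon:=(1-\lambda)/40$, and $\Lambda:=M/\varepsilon$. Write $w_v:=w(\{v\},V)$ and $\vol(A):=\sum_{v\in A}w_v$. Since $\Delta\ge m/M$, we have $\partial(R)\le\varepsilon$ if $C_0$ is large. Lemma~\ref{L closed} gives
\begin{equation}\label{E wv}
w_v\ge\frac1{4m}\qquad\text{for all }v\in R.
\end{equation}
Since $G$ is simple, $\vol(R)\le\phi(R)^2+\partial(R)\le M^2+1$.

We first find a set of vertices of large degree with relatively small boundary. Let $R_j:=\{v\in R:d_v\ge m\Lambda^{-j}\}$ for $j\ge1$. Then $|R\setminus R_1|\le\phi(R)m/\Lambda\le m/2$, so $\vol(R_1)\ge1/8$. Hence some $j$ with $1\le j\le C\log M$ satisfies $\vol(R_{j+1})\le(1+\varepsilon)\vol(R_j)$. Fix this $j$ and set $\delta:=m\Lambda^{-j}$. As $j\log\Lambda\le C\log^2M$, we have $\delta\ge m^{7/8}$ if $C_0$ is large. Every $u\in R\setminus R_{j+1}$ satisfies $w(\{u\},R_j)\le1/\delta\le1/(\Lambda d_u)$, so $w(R\setminus R_{j+1},R_j)\le M/\Lambda=\varepsilon$. Therefore
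\begin{equation}\label{E Rj}
\partial(R_j)\le\partial(R)+\varepsilon+\vol(R_{j+1}\setminus R_j)\le17\varepsilon\vol(R_j).
\end{equation}

We now choose the weights. Set $\kappa:=\sqrt{20\varepsilon}<1$, and let $g$ maximize
\[
Q(g):=\sum_{u,v\in V}w_{uv}g_ug_v-\sum_{v\in V}w_v\big(\lambda g_v^2+\kappa^2\1_{\{g_v>0\}}\big)
\]
over all $g:V\to[0,1]$ that vanish outside $R_j$. A maximizer exists since $Q$ is upper semicontinuous. It is not zero, since \eqref{E Rj} gives $Q(\1_{R_j})\ge3\varepsilon\vol(R_j)>0$.

Let $a_u:=\sum_vw_{uv}g_v/w_u$. As a function of the single coordinate $y=g_u$, the functional is a constant plus $w_u(2a_uy-\lambda y^2-\kappa^2\1_{\{y>0\}})$. If $g_u>0$, maximality thus gives $2a_ug_u-\lambda g_u^2\ge\kappa^2$ and $g_u=\min\{1,a_u/\lambda\}$. So either $g_u=1$ or $\lambda g_u^2\ge\kappa^2$. We have shown that
\begin{equation}\label{E weights}
g_u>0\quad\Longrightarrow\quad d_u\ge\delta,\quad g_u\ge\kappa,\quad\text{and}\quad\sum_{v\in V}w_{uv}g_v\ge\lambda w_ug_u.
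\end{equation}

Set $z:=(\lambda-\lambda^2)\kappa\delta/(4m)$ and consider a state $S$ with $\psi(S)\le z$. If $g_u>0$, then \eqref{E wv} and \eqref{E weights} give
\[
\sum_{v\in S}w_{uv}g_v\le\frac{\psi(S)}{d_u}\le\frac z\delta\le(\lambda-\lambda^2)w_ug_u.
\]
Hence $\sum_{v\notin S}w_{uv}g_v\ge\lambda^2w_ug_u$, and this is trivially true if $g_u=0$. For admissible $p$, it follows that
\[
U\ge\lambda^2\sum_{u\in S}p(u)w_ug_u\ge\lambda^2rD=\rho D.
\]
So $S$ is favorable. Any $u$ with $g_u>0$ also gives $\psi(R)\ge d_u\sum_vw_{uv}g_v\ge\lambda\kappa\delta/(4m)\ge z$. With $\alpha=0$ and $\theta=1/\delta$, the set $R$ thus has depth $z\delta\ge cm^{3/4}$. This is at least $m^{1/2}$ if $C_0$ is large.
\end{proof}

\bigskip

\textbf{(c) Barriers, classes, and cores.} Lemma~\ref{L basic} proves Theorem~\ref{T main} when $\Delta$ is bounded. From now on, we therefore assume that $\Delta$ is sufficiently large in terms of $r$ and $B$. Set
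\[
N:=\exp\big((\log\Delta)^{1/3}\big),\qquad\beta_1:=\frac{\sigma}{2\Delta},\qquad\beta:=\frac{\sigma\beta_1}{5}.
\]
Note that $N$ grows faster than every power of $\log\Delta$ and more slowly than every positive power of $\Delta$.

Let $H:=\{v:d_v\ge\sqrt\Delta\}$, which is not empty. A \emph{piece} is a connected component of the graph induced on $V\setminus H$. Every edge inside a piece has $w_{uv}>1/\Delta$, so a closed set contains every piece that it meets. A piece $P$ with $\partial(P)\le\beta_1$ is called \emph{minor} if $|P|<N$, and an \emph{anchor} otherwise. A vertex is \emph{major} if it lies in no minor piece. The vertices of $H$ and of the anchors are major. By Lemma~\ref{L closed}, so is every vertex of degree at least $2N$.

\begin{lemma}\label{L minor}
Suppose that $\partial(A)\le\beta_1$, that $A\cap H=\emptyset$, and that $A$ contains no anchor. Then $A$ is a union of minor pieces and $|A|\le N^2$. If $A\ne\emptyset$, then $\partial(A)\ge1/(2N\Delta)$.
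\end{lemma}

\begin{proof}
The set $A$ is closed, hence a union of pieces. No edge joins two distinct pieces, so $\partial(A)$ is the sum of $\partial(P)$ over these pieces. Each of them therefore has $\partial(P)\le\beta_1$ and is minor. By Lemma~\ref{L closed}, each has $\partial(P)\ge1/(2N\Delta)$, so there are at most $N$ of them.
\end{proof}

A \emph{barrier} is a set $X$ with $\partial(X)\le\beta$. Two vertices belong to the same \emph{class} if no barrier contains exactly one of them. Thus every barrier is a union of classes. A class is \emph{major} if it contains a major vertex. The next lemma uses successive splitting along small cuts, as in \citet{GomoryHu1961}.

\begin{lemma}\label{L split}
Let $A$ be a union of classes with $\partial(A)\le2\beta$, and let $K_1,\dots,K_p\subseteq A$ be distinct classes, where $p\ge1$. Then $A$ can be partitioned into unions of classes $A_1,\dots,A_p$ such that $K_i\subseteq A_i$ for all $i$ and $\partial(A_i)\le4\beta$ for at least $p/2$ indices $i$. Consequently, for every $y>0$, at most $4n/y$ classes contain a vertex of degree at least $y$.
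\end{lemma}

\begin{proof}
Start with the single part $A$. As long as some part contains two of the $K_i$, split it along a barrier that separates them. This ends after $p-1$ splits, and \eqref{E cut2} gives $\sum_i\partial(A_i)\le2p\beta$. The first claim follows. For the second, take $A=V$ and the $p$ classes in question. At least $p/2$ parts are closed, and each of these has at least $y/2$ vertices by Lemma~\ref{L closed}.
\end{proof}

For a class $K$ that meets $H$, call $R$ a \emph{candidate} for $K$ if $R\cap H=K\cap H$, $R$ contains no anchor, and $\partial(R)\le4\beta$. If a candidate exists, let $R_K$ be one that minimizes $\partial(R)$ and, subject to this, $|R|$. The \emph{cores} are the anchors and the sets $R_K$.

\begin{lemma}\label{L cores}
The cores are pairwise disjoint. Every anchor has depth $3\log^2\Delta$, and every $R_K$ has depth $3N^2$.
\end{lemma}

\begin{proof}
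Distinct anchors are disjoint. Each $R_K$ is closed and contains no anchor, so it meets none. For $K\ne K'$, we use the standard uncrossing argument for minimum cuts. The set $R_K\setminus R_{K'}$ contains no anchor and meets $H$ in $K\cap H$. Hence $\partial(R_K\setminus R_{K'})\ge\partial(R_K)$, and the same holds with $K$ and $K'$ exchanged. By \eqref{E cut3}, both inequalities are equalities. The minimality of $|R_K|$ now gives $R_K\cap R_{K'}=\emptyset$.

Let $P$ be an anchor and set $M:=3\log^2\Delta$. As $P$ is connected, every nonempty proper subset $A$ of $P$ has $\partial(A)>1/\Delta\ge\partial(P)/\sigma$. By Lemma~\ref{L indicator}, with $\alpha=0$ and $\theta=1$, the set $P$ has depth $\phi(P)$. This suffices if $\phi(P)\ge M$. Otherwise, Lemma~\ref{L dense} applies, because $\log|P|\ge(\log\Delta)^{1/3}\ge C_0\log^2M$. It gives depth $N^{1/2}\ge M$.

Now let $R=R_K$ and set $M:=4N^2$. Suppose that some $A\subseteq R$ with $\partial(A)\le\beta_1$ and $\phi(A)\le M$ meets $H$. Then $|A|\ge\sqrt\Delta/2$ by Lemma~\ref{L closed}, while $\log^2M=O((\log\Delta)^{2/3})$. By Lemma~\ref{L dense}, the set $A$, and hence $R$, has depth $|A|^{1/2}\ge3N^2$.

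Suppose that there is no such $A$. Taking $A=R$ shows that $\phi(R)>4N^2$. Moreover, every $A\subseteq R$ with $N^2<\phi(A)<4N^2$ satisfies $\partial(A)>\beta_1$. Otherwise $A$ would avoid $H$, and Lemma~\ref{L minor} would give $\phi(A)\le|A|\le N^2$. Since $\partial(R)\le4\beta\le\sigma\beta_1$, Lemma~\ref{L indicator} shows that $R$ has depth $3N^2$, with $\alpha=N^2$ and $\theta=1$.
\end{proof}

\bigskip

\textbf{(d) Counting losses and barriers.} Let $t_0<t_1<\dots$ be the times $t<\tau$ at which $S_t$ is a barrier. Define the total number of losses as
\[
L:=\sum_i\#\{\text{major classes contained in }S_{t_i}\setminus S_{t_{i+1}}\},
\]
where the sum is over all pairs of successive such times.

\begin{lemma}\label{L losses}
We have $\E[L]\le Cn/\Delta$.
\end{lemma}

\begin{proof}
By a collapse of a core we mean a $k$--collapse, with $k=\log^2\Delta$ for an anchor and $k=N^2$ for a set $R_K$. Let $s<s'$ be successive barrier times, and let $K_1,\dots,K_p$ be all the major classes in $A:=S_s\setminus S_{s'}$. We claim that $(s,s']$ is a collapse of at least $p/2$ cores. We may assume that $p\ge1$. By \eqref{E cut1}, Lemma~\ref{L split} applies to $A$. Consider a part $A_i$ with $\partial(A_i)\le4\beta$.

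If $A_i$ contains an anchor, then $(s,s']$ is a collapse of that anchor. Otherwise, since $A_i$ contains a major vertex, Lemma~\ref{L minor} shows that $A_i$ meets $H$. As $K_i$ is the only major class in $A_i$, we have $A_i\cap H=K_i\cap H$. So $A_i$ is a candidate for $K_i$, and $R:=R_{K_i}$ is defined. Because $R\cap H\subseteq K_i\subseteq S_s\setminus S_{s'}$, the sets $R\setminus S_s$ and $R\cap S_{s'}$ avoid $H$. They contain no anchor, and their boundaries are at most $5\beta\le\beta_1$ by \eqref{E cut1}. By Lemma~\ref{L minor}, each has at most $N^2$ vertices, so $(s,s']$ is a collapse of $R$. Distinct parts yield distinct cores, which proves the claim.

Thus $L\le2\sum_RZ_R$, where the sum is over the cores. These are disjoint, so $\sum_RI_R$ is at most the total number of flips. Lemmas~\ref{L basic}, \ref{L collapse}, and~\ref{L cores} give
\[
\E[L]\le2e^{-\gamma(\log^2\Delta-1)}\cdot Cn\Delta\le Cn/\Delta.\qedhere
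\]
\end{proof}

The next bound holds along every trajectory.

\begin{lemma}\label{L count}
Let $\Delta^{-2}\le b\le\beta$ and set $x:=b\Delta^2$. Let $X_0,\dots,X_q$ be a subsequence of $S_{t_0},S_{t_1},\dots$ such that $\partial(X_i)\le b$ for all $i$ and each $X_i\sd X_{i+1}$ contains a major vertex. Then
\[
q+1\le15\,\frac{nx^{2/3}}{\Delta}+9x^{1/3}L.
\]
\end{lemma}

\begin{proof}
Let $y\ge2N$. Call the step from $X_i$ to $X_{i+1}$ a \emph{$y$--step} if $X_i\setminus X_{i+1}$ contains a major vertex or $X_i\sd X_{i+1}$ contains a vertex of degree at least $y$. At most $L$ steps have the first property. By Lemma~\ref{L split}, at most $4n/y$ classes contain a vertex of degree at least $y$. These classes are major, and along $S_{t_0},S_{t_1},\dots$ each is gained at most once more often than it is lost. So at most $4n/y+2L$ steps have the second property, and there are at most $4n/y+3L$ $y$--steps in all.

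Set $h:=\Delta x^{-2/3}$ and $h':=1/(bh)=\Delta x^{-1/3}$. Since $1\le x\le\Delta$, we have $2N\le h\le h'\le\Delta$. Call a step \emph{light} if it is not an $h$--step. We claim that for each light step there is an edge $uv$ such that
\begin{equation}\label{E edge}
u\text{ is major},\qquad u\in X_{i+1}\setminus X_i,\qquad d_u<h,\qquad d_v>h'.
\end{equation}
To see this, let $Y$ be a connected component of the graph induced on $X_i\sd X_{i+1}$ that contains a major vertex. All vertices of $Y$ have degree less than $h\le\Delta$, so $Y\ne V$. Choose an edge $uv$ with $u\in Y$ and $v\notin Y$. In this step $u$ changes its type and $v$ does not, so $uv$ leaves $X_i$ or $X_{i+1}$. Hence $w_{uv}\le b$, which gives $d_v>h'$.

If $u$ were in a minor piece, then $b\ge w_{uv}\ge1/(2N\Delta)$, and thus $h\le\Delta^{1/3}(2N)^{2/3}<\sqrt\Delta$. The connected set $Y$ would then avoid $H$ and lie in the minor piece of $u$, although it contains a major vertex. So $u$ is major. A light step loses no major vertex, and \eqref{E edge} follows.

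Removing the $h'$--steps leaves at most $4n/h'+3L+1$ runs of consecutive steps. Consider a run from $X_j$ to $X_{j'}$. During it, no major vertex is lost, and no vertex of degree at least $h'$ changes its type. The edges in \eqref{E edge} that belong to its light steps are therefore distinct, and each leaves $X_j$ or $X_{j'}$. Each has $w_{uv}\ge1/(h\Delta)$, so the run has at most $2bh\Delta=2x^{1/3}$ light steps. Altogether,
\[
q\le\frac{4n}{h}+3L+2x^{1/3}\Big(\frac{4n}{h'}+3L+1\Big).
\]
The statement follows since $n>\Delta$ and $x\ge1$.
\end{proof}

It remains to combine this count with the time spent at each barrier.

\begin{proof}[Proof of Theorem~\ref{T main}]
By Lemma~\ref{L basic}, the expected number of periods with $\partial(S_t)>\beta$ is at most $Cn^2/\beta\le Cn^2\Delta$.

Fix $b\in[\Delta^{-2},\beta]$, set $x:=b\Delta^2$, and let $T_b:=\{t:b/2<\partial(S_t)\le b\}$. Let $\nu_0$ be the first time in $T_b$, and let $\nu_{i+1}$ be the first time $t\in T_b$ after $\nu_i$ at which $S_t\sd S_{\nu_i}$ contains a major vertex. These are stopping times, possibly infinite. By Lemmas~\ref{L losses} and~\ref{L count},
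\begin{equation}\label{E visits}
\sum_{i\ge0}\Prob(\nu_i<\infty)\le C\,\frac{nx^{2/3}}{\Delta}.
\end{equation}

If $t\in T_b$ and $\nu_i\le t<\nu_{i+1}$, then $S_t\sd S_{\nu_i}$ has no major vertex, and its boundary is at most $2b\le\beta_1$. By Lemma~\ref{L minor}, it has at most $N^2$ vertices, and it is empty if $x<\Delta/(4N)$. Hence
\[
\phi(S_t)\le\phi(S_{\nu_i})+\ell,\qquad\text{where }\ell:=N^2\1_{\{x\ge\Delta/(4N)\}}.
\]
Since $\Delta$ is large, $\ell+1\le x^{1/12}$. By Lemma~\ref{L occupation}, the expected number of such times $t$, given $\CF_{\nu_i}$, is at most $Cn(\ell+1)/b$. Together with \eqref{E visits}, this yields
\begin{equation}\label{E band}
\E\big[|T_b|\big]\le C\,\frac{nx^{2/3}}{\Delta}\cdot\frac{n\Delta^2x^{1/12}}{x}=Cn^2\Delta\,x^{-1/4}.
\end{equation}

Before absorption, $\partial(S_t)\ge\Delta^{-2}$. So every $t<\tau$ with $\partial(S_t)\le\beta$ lies in $T_b$ for some $b=2^{-j}\beta\ge\Delta^{-2}$ with $j\in\N_0$. The corresponding values of $x$ form a geometric sequence in $[1,\infty)$. The bounds \eqref{E band} therefore sum to at most $Cn^2\Delta$, and $\E[\tau]\le Cn^2\Delta$.
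\end{proof}

\setlength{\bibsep}{1pt}
\end{document}
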